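\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\BB}{\mathbb B}
\newcommand{\cc}{\mathbf c}
\newcommand{\lap}{\lessapprox}
\newcommand{\step}[1]{\medskip\noindent\underline{#1}\ }

\begin{document}
\title{Sharp bounds for bilinear Bochner--Riesz multipliers below $L^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the bilinear multipliers $(1-|\xi|^2-|\eta|^2)_+^\alpha$ on $L^p(\R^n)\times L^q(\R^n)$, for $n\ge2$. We prove that the critical order is $\frac{3n-1}{3p}-\frac n2$ whenever $1\le p\le\frac{2n}{2n-1}$ and $q\ge\frac{2n}{n-1}$. This is larger than the linear critical order, and the excess comes from the characteristic set $\xi\cdot(\xi-\eta)=0$ on the sphere. In the plane we find the critical order on a second region, which settles $L^p\times L^\infty$ for all $1\le p\le2$.
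\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{The question}
For a bounded symbol $m$ on $\R^n\times\R^n$, set
$$B_m(f,g)(x)=(2\pi)^{-2n}\iint e^{ix\cdot(\xi+\eta)}m(\xi,\eta)\widehat f(\xi)\widehat g(\eta)\,d\xi\,d\eta .$$
For $n=1$, Bernicot and Germain \cite{BG} estimated $B_m$ when $m$ lives in a thin neighborhood of a curve, and deduced bounds for bilinear Bochner--Riesz means. We take up this problem for $n\geq2$. Let $S^\alpha$ be the operator with symbol $(1-|\xi|^2-|\eta|^2)_+^\alpha$. Throughout, $1\le p,q\le\infty$ and $\frac1r=\frac1p+\frac1q$.

\medskip\noindent{\bf Question:} {\it What is the infimum $\alpha_n(p,q)$ of the orders $\alpha>0$ for which $S^\alpha$ maps $L^p\times L^q$ to $L^r$?}

\medskip\noindent This number governs the norm convergence of the spherical means of a product of two Fourier series \cite{BGSY}.

\subsection{Comparison with the linear problem}
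The linear means have critical order $\frac np-\frac{n+1}2$ for $p$ near $1$ \cite{F}, and for $p\le\frac43$ in the plane \cite{CS}. They are the case $g\equiv1$ of $S^\alpha$, so one might expect the same value for $\alpha_n(p,\infty)$. It is not so. As in \cite{BG}, the bilinear problem is sensitive to characteristic points of the singular set. Here these are the points of the sphere where
$$\varphi(\xi,\eta):=\xi\cdot(\xi-\eta)$$
vanishes. At these points $g\mapsto S^\alpha(\delta_0,g)$ is a degenerate oscillatory integral operator.

\subsection{Earlier work}
For $n=1$ we refer to \cite{GL1,BG,BGSY,GL2}. For $n\ge2$, Diestel and Grafakos \cite{DG} showed that $S^0$ is unbounded outside the local $L^2$ range. Grafakos and Li \cite{GL2} recently extended this to all exponents.

Positive orders were studied by Bernicot, Grafakos, Song and Yan \cite{BGSY}, who proved
$$\alpha_n(2,2)=0,\qquad \alpha_n(2,\infty)\le\tfrac{n-1}2,\qquad \alpha_n(1,\infty)\le\tfrac n2 .$$
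Jeong, Lee and Vargas \cite{JLV} improved the bounds for $p,q\ge2$, and obtained $\alpha_2(p,q)=0$ for $2\le p,q\le4$. Further estimates appear in \cite{LW,JS,ChS}. We know of no published work that determines $\alpha_n$ on an open set of exponents with $p<2<q$.

\subsection{Results}
Put
$$p_n=\frac{2n}{2n-1},\qquad q_n=\frac{2n}{n-1},\qquad \gamma(p)=\frac{3n-1}{3p}-\frac n2 .$$

\begin{thm}\label{main}
Let $n\ge2$, $1\le p\le p_n$ and $q_n\le q\le\infty$. Then $S^\alpha$ maps $L^p\times L^q$ to $L^r$ if $\alpha>\gamma(p)$, and does not if $0\le\alpha<\gamma(p)$.
\end{thm}

The range contains every Banach triple ($r\ge1$) with $p\le p_n$. The roles of $p$ and $q$ can of course be exchanged. For $n=2$ the condition is $p\le\frac43$, as in the Carleson--Sj\"olin theorem. In the plane we can go further.

\begin{thm}\label{plane}
If $\frac12\le\frac1p\le\frac34-\frac1q$, then $\alpha_2(p,q)=\frac14-\frac1q$. In particular
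$$\alpha_2(p,\infty)=\max\Big\{\frac5{3p}-1,\ \frac14\Big\}\qquad\text{for all }1\le p\le2 .$$
\end{thm}

These results do not settle the whole problem; Remark \ref{left} describes what remains in the plane. We do not claim that $p_n$ is optimal, and we do not treat the critical order itself.

\subsection{The method}
We cut the symbol according to the size $\kappa$ of $\varphi$, as is customary for fold singularities \cite{PS,PhS,Cu}. Each piece loses a factor $\kappa^{-1/2}$ at $p=1$. It gains $\kappa^{1/2}$ at $p=2$, but only when $f$ is supported in a cube of side $\kappa$. The main difficulty is to sum over these cubes.

A wave packet of $g$ only interacts with the cubes that meet a certain quadric cone. These cones have too many free parameters for a two-point argument when $n\geq3$. However, a large contribution forces their normals to spread out, and then $n$ cones at a time can be counted by B\'ezout's theorem. Measuring transversality by determinants is borrowed from the multilinear Kakeya theory \cite{Gu}. In the plane we use C\'ordoba's maximal theorem instead. The elongated test function in Section \ref{nec} is inspired by Tao's example for the maximal Bochner--Riesz operator \cite{T}.

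\section{Notations and preliminaries}

\subsection{Conventions}
The parameter $T$ is large, and $\epsilon>0$ is fixed and arbitrarily small. We write $A\lap B$ for $A\le C_\epsilon T^{C\epsilon}B$, where $C$ depends only on $n$. A term is \emph{negligible} if, for every $N$, it is $O(T^{-N})$ times the norms of the functions involved. We denote by $\BB$ a fixed large ball centered at the origin.

\subsection{Tools}
We use the following known facts.
\begin{itemize}
\item[(a)] (H\"ormander, see \cite[Ch.~IX]{St}.) Let $a\in C_0^\infty$, and assume $\det\partial_x\partial_y\Psi\ne0$ on its support. Then the kernel $e^{iT\Psi(x,y)}a(x,y)$ has norm $O(T^{-d/2})$ on $L^2(\R^d)$.
\item[(b)] (C\'ordoba \cite{Co}.) In $\R^2$, the maximal operator over all rectangles with given sides $\ell_1\ge\ell_2$ containing the point has norm $O(\log(2+\ell_1/\ell_2))$ on $L^2$.
\item[(c)] (Busemann \cite{Bu}; see \cite{Gr} for measurable sets.) If $E\subset\R^n$, then $\int_{E^n}|\det(v_1,\dots,v_n)|\,dv\gtrsim|E|^{n+1}$. Taking cones, we get the same inequality for subsets of $\mathbb S^{n-1}$.
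\item[(d)] Let $\pi_j$ be bumps adapted to boundedly overlapping translates of a box. By Bessel's inequality, $\sum_j|\pi_j(D)g|^2\lesssim|g|^2*\varpi$, where $\varpi$ is an $L^1$-normalized, rapidly decreasing weight adapted to the dual box.
\item[(e)] If $Y$ is a spherical harmonic of degree $k$ and $\nu=k+\frac{n-2}2$, then \cite[Ch.~IV]{SW}
$$\int_{\mathbb S^{n-1}}e^{is\omega\cdot\omega'}Y(\omega')\,d\omega'=(2\pi)^{n/2}i^ks^{1-n/2}J_\nu(s)Y(\omega).$$
Moreover $\int_0^\infty e^{-zx}J_\nu(x)\,dx=(\sqrt{1+z^2}-z)^\nu/\sqrt{1+z^2}$ for $\operatorname{Re}z>0$ \cite[\S13.2]{W}. Letting $z\to ic$, we find that $\int_0^\infty e^{-icx}J_\nu(x)\,dx$ equals $e^{-i\nu\arcsin c}(1-c^2)^{-1/2}$ if $|c|<1$. Its modulus is at most $|1-c^2|^{-1/2}$ for all real $c\neq\pm1$.
\end{itemize}

\subsection{Reduction to narrow symbols}
For $\chi\in C_0^\infty((1,4))$, set
$$\Phi(\xi,\eta)=\tfrac12(1-|\xi|^2-|\eta|^2),\qquad m_T=\int\chi(t)e^{iTt\Phi}\,dt .$$
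For $b\in C_0^\infty(\R^{2n})$, let $B[b]$ be the operator with symbol $(m_Tb)(\xi/T,\eta/T)$. Its kernel is $K_b(x-y,x-z)$, where
\begin{equation}\label{kernel}
K_b(X,W)=cT^{2n}\iiint e^{iT(X\cdot\xi+W\cdot\eta+t\Phi)}\chi(t)\,b(\xi,\eta)\,d\xi\,d\eta\,dt .
\end{equation}
With $U_t=e^{it\Delta/2T}$, we also have
\begin{equation}\label{prod}
B[b_1\otimes b_2](f,g)=\int\chi(t)e^{iTt/2}\;U_tb_1(D/T)f\cdot U_tb_2(D/T)g\;dt .
\end{equation}
The symbol $m_T$ is negligible where $|\Phi|\ge T^{\epsilon-1}$. We may therefore multiply $b$ by cutoffs that equal $1$ where $|\Phi|\le T^{\epsilon-1}$. Define
$$F[b](g,h)(y)=\int B[b](\delta_y,g)\,h\,dx,\qquad\text{so that}\quad\int B[b](f,g)\,h=\int f\,F[b](g,h).$$
Fix a real radial $b_*\in C_0^\infty$ equal to $1$ on $B(0,2)$, and let $B_T=B[b_*]$.

\begin{lem}\label{red}
Let $\gamma\ge0$. Assume that, for every $\chi$ and $\epsilon$,
$$\|B_T(f,g)\|_{L^r(\BB)}\lap T^\gamma\|f\|_p\|g\|_q$$
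for $f,g$ supported in $\BB$. Then the same bound holds on $\R^n$ for all $f,g$, and $S^\alpha$ is bounded for $\alpha>\gamma$.
\end{lem}

\begin{proof}
By \eqref{kernel}, $|K_{b_*}(X,W)|\lesssim T^{-N}(1+|X|+|W|)^{-N}$ outside a fixed ball. The first claim follows by summing over unit cubes with H\"older's inequality.

On each half-line, the Fourier transform of $s_+^\alpha$ is a multiple of $|t|^{-\alpha-1}$. Decomposing it dyadically gives, for a suitable $\chi$,
$$\Phi_+^\alpha=b_{**}+\sum_{T=2^j\ge1}T^{-\alpha}(c\,m_T+\overline{c\,m_T})\,b_*,\qquad b_{**}\in C_0^\infty .$$
Norms with H\"older exponents are invariant under dilation, so the series converges. If $r<1$ we sum $r$-th powers.
\end{proof}

\section{Necessary conditions}\label{nec}

\begin{prop}\label{lower}
Let $n\ge2$, $\alpha\ge0$ and $r<\infty$. If $S^\alpha$ maps $L^p\times L^q$ to $L^r$, then
$$\text{\rm(i)}\quad\alpha\ge\gamma(p),\qquad\qquad\text{\rm(ii)}\quad\alpha\ge\frac{n-1}4-\frac n{2q}.$$
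\end{prop}

\begin{proof}
Let $S$ be the dilate of $S^\alpha$ to the radius $T$. It has the same norm. Put $\varrho=(|x-y|^2+|x-z|^2)^{1/2}$. By the asymptotics of Bessel functions, for $\varrho\sim1$ the kernel of $S$ is
\begin{equation}\label{asym}
T^{n-\frac12-\alpha}\varrho^{-n-\frac12-\alpha}\big(ae^{iT\varrho}+\bar ae^{-iT\varrho}+O(T^{-1})\big),\qquad a\neq0 .
\end{equation}
By approximation we may test $S$ on bounded, compactly supported functions. Below, $c$ is a small constant.

\step{Proof of (i): pairs of boxes.}
Let $\varrho_0(x,z)$ be the value of $\varrho$ at $y=0$, and set $\xi=x/\varrho_0$, $\eta=(x-z)/\varrho_0$. The mixed Hessian of $\varrho_0$ is the bilinear form
$$M(x',z')=-\varrho_0^{-1}\big(x'\cdot z'-((\xi+\eta)\cdot x')(\eta\cdot z')\big).$$
If $x\cdot z=0$, then $\eta\cdot(\xi+\eta)=1$. Hence $M(\eta,\cdot)=0$ and $M(\cdot,\xi+\eta)=0$.

For $x=(x_1,x_2,x'')$ in a small neighborhood $\mathcal U$ of $e_1$, set
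$$N(x)=(-x_2,x_1,x'')-\frac{|x''|^2}{|x|^2}\,x,\qquad z(x)=(3x_1^2-2|x|^2)^{1/2}\frac{N(x)}{|N(x)|}.$$
At $(x,z(x))$ we have $x\cdot z=0$ and $\xi_1=1/\sqrt3$. The differential of $z$ at $e_1$ is a rotation, so $z$ is a diffeomorphism on $\mathcal U$.

Let $R(x)$ and $R'(x)$ be the boxes centered at $x$ and $z(x)$, with one side $cT^{-1/3}$ and the others $cT^{-1/2}$. Their long sides point along $\eta$ and $\xi+\eta$ respectively. Choose a maximal family $(x_j)\subset\mathcal U$ such that the $R_j=R(x_j)$ are disjoint and the $R'_j=R'(x_j)$ are disjoint.

If $R(x)$ meets $R_j$, their directions differ by $O(T^{-1/3})$, so $x\in CR_j$. The same holds for $R'$. Thus each $x_j$ excludes a set of measure $O(|R_j|)$, and $\sum_j|R_j|\gtrsim1$. Writing $z_j=z(x_j)$, Taylor's formula gives on $R_j\times R'_j$
\begin{equation}\label{rank1}
\varrho_0(x,z)-\varrho_0(x_j,z)-\varrho_0(x,z_j)+\varrho_0(x_j,z_j)=O(c^2/T).
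\end{equation}

\step{Proof of (i): test functions.}
Let $Y=\{|y_1|\le cT^{-2/3},\ |(y_2,\dots,y_n)|\le cT^{-1}\}$, and
$$f=\mathbf 1_Y\,e^{iTy_1/\sqrt3},\qquad g_j=\mathbf 1_{R'_j}\,e^{-iT\varrho_0(x_j,z)} .$$
On $R_j\times R_j'$ we have $\xi_1=1/\sqrt3+O(cT^{-1/3})$, and $\varrho=\varrho_0-y\cdot\xi+O(T^{-4/3})$ for $y\in Y$. Hence
$$\int e^{iT\varrho}f\,dy=|Y|e^{iT\varrho_0}(1+O(c)).$$
The term $e^{-iT\varrho}$ oscillates in $y_1$ and contributes $o(|Y|)$. By \eqref{asym} and \eqref{rank1},
$$|S(f,g_j)|\gtrsim T^{n-\frac12-\alpha}|Y|\,|R'_j|\sim T^{\frac n2-\frac13-\alpha}|Y|\qquad\text{on }R_j .$$
Take $g=\sum\pm g_j$ with random signs, so that $\|g\|_q\lesssim1$. Khinchin's inequality gives $T^{\frac n2-\frac13-\alpha}|Y|\lesssim|Y|^{1/p}$. Since $|Y|\sim T^{\frac13-n}$, this is (i).

\step{Proof of (ii).}
Let $f$ be the indicator function of $Y=B(0,cT^{-1/2})$. Split $\{1\le|z|\le2\}$ into $\sim T^{(n-1)/2}$ sectors of aperture $cT^{-1/2}$ and axes $\omega_j$. Let $g_j$ equal $e^{-iT|z|}$ on the $j$-th sector and $0$ elsewhere.

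For $x,y\in Y$ and $z$ in that sector, $\varrho=|z|-x\cdot\omega_j+O(c^2/T)$. The term $e^{-iT\varrho}$ oscillates in $|z|$ and is of lower order. So $|S(f,g_j)|\gtrsim T^{-\alpha}$ on $Y$. Random signs give $T^{\frac{n-1}4-\alpha}|Y|^{1/r}\lesssim|Y|^{1/p}$, which is (ii).
\end{proof}

\section{Decomposition near the characteristic set}

\subsection{The pieces}
We use the radial variables
$$u=2|\eta|^2-1,\qquad v=|\xi+\eta|^2-1,\qquad \sigma=\tfrac12(1-u-v)=\varphi+3\Phi .$$
Up to a negligible error, $b_*$ is the sum of two parts. The first is a fixed symbol $b_0$ supported where $|\sigma|\ge\frac1{16}$ and $|\Phi|\le\frac1{100}$. The second is supported where $|\sigma|\le\frac18$ and $|\Phi|\le\frac1{100}$, and there $|\eta|\ge\frac12$.

We decompose the second part dyadically in $|\xi|$ and $|\xi-\eta|$, down to the scale $T^{\epsilon-1/2}$. One of these two quantities is $\sim1$. So their sizes $(\mu_1,\mu_2)$ can be taken to be $(\mu,1)$ or $(1,\mu)$, with $T^{\epsilon-1/2}\le\mu\le1$. Set
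$$\kappa_\mu=T^\epsilon\max\{\mu T^{-1/3},\,T^{-1/2}\}.$$
We then split into a \emph{core} $|\sigma|\lesssim\kappa$ with $\kappa=\kappa_\mu$, and dyadic \emph{shells} $|\sigma|\sim\kappa>\kappa_\mu$. The shells with $\kappa\gg\mu$ are negligible, since $|\varphi|\lesssim\mu$. We are left with $O(\log^2T)$ symbols
$$b=\beta(\sigma/\kappa)\,\beta_1(\xi/\mu_1)\,\beta_2((\xi-\eta)/\mu_2)\,\psi(\Phi/\kappa),\qquad\kappa_\mu\le\kappa\lesssim\mu .$$
Here $\beta,\beta_1,\beta_2,\psi$ are bumps, and $\psi=1$ near $0$. These symbols are smooth at the scale $\kappa$. On their support,
\begin{equation}\label{supp}
|\Phi|+|\varphi|\lesssim\kappa,\qquad|\xi|\lesssim\mu_1,\qquad|\xi-\eta|\lesssim\mu_2,\qquad|\eta|\sim1 .
\end{equation}
Moreover $|\xi|\sim\mu_1$ and $|\xi-\eta|\sim\mu_2$. The only exception is the lower bound by $\mu$ when $\mu$ is minimal, and then $\kappa\sim\mu$.

Since $T\kappa^2\ge T^{2\epsilon}$, we can integrate by parts in \eqref{kernel}. This shows that $K_b(X,W)$ is negligible unless
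\begin{equation}\label{loc}
(X,W)=t(\xi,\eta)+O(\kappa)\quad\text{for some }t\in[1,4],\ (\xi,\eta)\in\operatorname{supp}b .
\end{equation}

\subsection{Phase space cells}
Let $\kappa\lesssim\lambda\le1$. Cover $\{\frac12\le|\eta|\le\frac32\}$ by boundedly overlapping boxes $\theta$, of length $\kappa\lambda$ in the radial direction and $\kappa$ in the others. Choose adapted bumps $\pi_\theta$ with $\sum\pi_\theta^2=1$ on this annulus, and let $P_\theta=\pi_\theta(D/T)$. For each $\theta$, tile $\R^n$ by boxes $\Pi$ with the same axes and with sides $\kappa/\lambda$ and $\kappa$.

A \emph{cell} is a pair $\cc=(\theta,\Pi)$. We denote the centers of $\theta$ and $\Pi$ by $\eta_\cc$ and $z_\cc$, and set
$$g_\cc=P_\theta(\mathbf 1_\Pi P_\theta g),\qquad e_\cc=\|\mathbf 1_\Pi P_\theta g\|_2^2 .$$
Then $B[b](f,g)=\sum_\cc B[b](f,g_\cc)$. By Plancherel's theorem, every set $\mathcal C$ of cells satisfies
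\begin{equation}\label{orth}
\Big\|\sum_{\cc\in\mathcal C}g_\cc\Big\|_2^2\lesssim\sum_{\cc\in\mathcal C}e_\cc\lesssim\|g\|_2^2 .
\end{equation}

\subsection{An $L^2$ gain on small cubes}

\begin{lem}\label{L2}
For every cube $Q$ of side $\kappa$,
$$\|F[b](g,h)\|_{L^2(Q)}\lesssim\kappa^{1/2}\mu_2^{-1}\|g\|_2\|h\|_\infty .$$
\end{lem}

\begin{proof}
Let $f$ be supported in $Q$, whose center is $y_Q$. Split $b$ smoothly according to cubes $\Theta$ of side $\kappa$ in the variable $\xi$, and expand each part in a Fourier series in $\xi$:
$$b=\sum_{k\in\mathbb Z^n}\sum_\Theta\psi_\Theta(\xi)e^{ick\cdot\xi/\kappa}\,b_{\Theta,k}(\eta).$$
The $b_{\Theta,k}$ are smooth at the scale $\kappa$, with bounds $O((1+|k|)^{-N})$. They vanish unless $(\xi,\eta)\in\operatorname{supp}b$ for some $\xi\in2\Theta$. The terms with $|k|\geq T^\epsilon$ are negligible.

Fix $|k|\le T^\epsilon$. Let $f_\Theta(t)$ and $g_\Theta(t)$ be the two factors in \eqref{prod} for the term indexed by $\Theta$. The function $f_\Theta(t)$ is negligible outside $X_\Theta(t)=B(y_Q+t\xi_\Theta,C\kappa)$, where $\xi_\Theta$ is the center of $\Theta$. Also $\sum_\Theta\|f_\Theta(t)\|_2^2\lesssim\|f\|_2^2$. By Cauchy--Schwarz it suffices to prove
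\begin{equation}\label{time}
\int_1^4\sum_\Theta\|g_\Theta(t)\|_{L^2(X_\Theta(t))}^2\,dt\lesssim(1+|k|)^{-N}\kappa\mu_2^{-2}\|g\|_2^2 .
\end{equation}

Use the cells with $\lambda=1$. A cell $\cc$ contributes negligibly to the term $(t,\Theta)$ unless $\eta_\cc$ is $O(\kappa)$-close to $\operatorname{supp}b_{\Theta,k}$ and
$$Z:=z_\cc-y_Q=t(\xi_\Theta-\eta_\cc)+O(\kappa).$$
Given $\cc$ and $t$, this leaves $O(1)$ cubes $\Theta$. By \eqref{supp} it also implies
$$|Z|^2+tZ\cdot\eta_\cc=t^2\varphi(\xi_\Theta,\eta_\cc)+O(\kappa)=O(\kappa).$$
If $\kappa\ll\mu_2^2$, then $|Z|\sim\mu_2$, hence $|Z\cdot\eta_\cc|\sim\mu_2^2$. So $t$ lies in an interval of length $O(\kappa\mu_2^{-2})$ that depends only on $\cc$. If $\kappa\gtrsim\mu_2^2$, the same conclusion is trivial. Applying \eqref{orth} for each $(t,\Theta)$ and then summing, we obtain \eqref{time}.
\end{proof}

\section{Study of the endpoints}

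\subsection{The point $p=1$}

\begin{prop}\label{delta}
For every $y$,
$$\|B[b](\delta_y,g)\|_2\lap T^{\frac{n-1}2}\kappa^{-1/2}\|g\|_2 .$$
The same bound holds for $b_0$, with $\kappa=1$.
\end{prop}

\begin{proof}
Take $y=0$. By Plancherel's theorem, we must bound the operator on $L^2(\R^n)$ with kernel $T^n(m_Tb)(\zeta-\eta,\eta)$.

\step{Step 1: the non-characteristic part.}
Let $a\in C_0^\infty((1,2))$ be nonzero. In the variables $(x_0,\zeta)$ and $(y_0,\eta)$, consider the kernel
$$e^{iTx_0y_0\Phi(\zeta-\eta,\eta)}\,x_0\,a(x_0)\,\chi(x_0y_0)\,b_0(\zeta-\eta,\eta).$$
The mixed Hessian of its phase has determinant $(x_0y_0)^n(\Phi+\varphi)$, which does not vanish on the support. By (a), its norm is $O(T^{-(n+1)/2})$. Applying it to functions $\mathbf 1_{[1/2,4]}(y_0)G(\eta)$ gives the claim for $b_0$.

\step{Step 2: reduction to one dimension.}
Let $H=1-u^2-v^2$ and $w_0=T^{\epsilon-1/2}$. A direct computation gives
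$$H=4|\xi\wedge\eta|^2+O(|\Phi|),\qquad|\xi\wedge\eta|^2=|\xi|^2|\xi-\eta|^2-\varphi^2 .$$
Up to negligible errors, we may therefore drop the factor $\psi(\Phi/\kappa)$ and insert the sharp cutoff $H\ge-w_0^2$. For a core with $\kappa=\mu T^{\epsilon-1/3}$, we may also insert $H\sim\mu^2$. In the remaining region, $u+v\ge\frac34$ and $u,v\ge-\frac12$.

We remove $\beta_1$ and $\beta_2$ by writing them as Fourier integrals. This is harmless, because a factor $e^{ia\cdot\xi+ia'\cdot\eta}$ acts by unimodular multipliers in $\zeta$ and $\eta$. The remaining cutoffs depend only on $(u,v)$.

Now decompose in spherical harmonics. By (e), apart from these cutoffs and a constant, we get operators from $L^2(du)$ to $L^2(dv)$ with kernels
$$T^{\frac n2+1}\int t^{1-\frac n2}\chi(t)\,e^{-iTt(1+u+v)/2}J_\nu(Tt|\eta||\zeta|)\,dt,\qquad\nu\ge0 .$$
Write $t^{1-n/2}\chi(t)=\int\phi(s)e^{ist/2}ds$. The function $\phi$ is Schwartz, and $\int\phi=0$ because $\chi(0)=0$. By (e) again, the kernel is a constant multiple of $T^{n/2}k$, where $k=\int\phi(s)\mathcal E_s\,ds$ and $|\mathcal E_s|\le|H_s|^{-1/2}$. Here
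$$H_s=2(1+u)(1+v)-(1+u+v-s/T)^2,\qquad H_0=H,$$
and when $H_s>0$,
$$\mathcal E_s=e^{-i\nu\vartheta}H_s^{-1/2},\qquad\vartheta=\arcsin\frac{1+u+v-s/T}{\sqrt{2(1+u)(1+v)}} .$$

Split the support of the cutoffs into $O(\log T)$ layers $\mathcal L$. The bottom layer is $|H|\le w_0^2$, and for it we set $w=w_0$. The others are $w^2<H\le4w^2$, with $w=2^jw_0$. It remains to show that, uniformly in $\nu$,
\begin{equation}\label{goal}
\|\beta(\sigma/\kappa)\mathbf 1_{\mathcal L}\,k\|_{L^2\to L^2}\lap(T\kappa)^{-1/2}.
\end{equation}

\step{Step 3: size estimates.}
Factoring $H_s$ as a difference of squares shows that $\int_I|H_s|^{-1/2}ds\lesssim T^{1/2}$ for every unit interval $I$. So the range $|s|>T^\epsilon$ is negligible. For $|s|\le T^\epsilon$ we have $H_s\sim w^2$ on all layers except the bottom one. Hence $|k|\lap w^{-1}$ on every layer.

Let $\ell_1,\ell_2$ be the lengths of the horizontal and vertical sections of $\mathcal L$ through a point $(u,v)\in\mathcal L$. By Cauchy--Schwarz, the kernel $\mathbf 1_{\mathcal L}$ has norm at most $\sup(\ell_1\ell_2)^{1/2}$. Clearly
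$$\ell_1\lesssim\min\Big\{\kappa,\frac{w^2}{w+|u|}\Big\},\qquad\ell_2\lesssim\min\Big\{\kappa,\frac{w^2}{w+|v|}\Big\}.$$
Since $\max(u,v)\gtrsim1$, this gives $\|\mathbf 1_{\mathcal L}\|\lesssim\min\{\kappa,w\kappa^{1/2}\}$. The second bound proves \eqref{goal} for a core with $\kappa=T^{\epsilon-1/2}$. The first proves it for a core with $\kappa=\mu T^{\epsilon-1/3}$, since there $w\sim\mu$.

On a shell, the identity $(1-u-v)(1+u+v)=H-2uv$ gives $\kappa\lesssim(w+|u|)(w+|v|)$. Therefore
\begin{equation}\label{schur}
\|\mathbf 1_{\mathcal L}\|\lesssim w^2\kappa^{-1/2}.
\end{equation}
This proves \eqref{goal} for the bottom layer of a shell.

\step{Step 4: oscillation.}
We are left with the other layers of a shell, and with $|s|\le T^\epsilon$. Differentiation gives
$$\partial_u\partial_v\vartheta=-\frac{1-u-v+3s/T}{2H_s^{3/2}},\qquad\partial_s\vartheta=-\frac1{TH_s^{1/2}} .$$
Split $\mathcal L$ according to the signs of $\sigma$ and $u$. On each part the horizontal sections are intervals, and $\partial_u\partial_v\vartheta$ has constant sign and size $\kappa/w^3$.

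Consider a kernel $\beta(\sigma/\kappa)\,a\,e^{-i\nu\vartheta}$ on such a part, where $a$ is a multiple of a power of $H_s$ and $|a|\le A$. Compose it with its adjoint, integrating in $v$. The derivative of the resulting phase is $\gtrsim\nu\kappa w^{-3}|u-u'|$ in modulus. It is algebraic of bounded degree, hence monotone on $O(1)$ intervals. The amplitude has variation $O(A^2)$.

By van der Corput's lemma, the composed kernel is $O(A^2(1+\nu\kappa w^{-3}|u-u'|)^{-1})$. So the original kernel has norm
\begin{equation}\label{vdc}
\lesssim A\,(\nu\kappa w^{-3})^{-1/2}\log^{1/2}(2+\nu\kappa w^{-3}).
\end{equation}
If $\nu\ge Tw$, this bound with $A\sim w^{-1}$ gives \eqref{goal}.

If $\nu<Tw$, we integrate by parts in $s$, using that $\phi$ is the derivative of a Schwartz function. We have
$$\partial_s\mathcal E_s=\frac{i\nu}{TH_s}\,e^{-i\nu\vartheta}+O\big(T^{-1}w^{-3}\big).$$
By \eqref{vdc}, the first term has norm $\lap(\nu/Tw)^{1/2}(T\kappa)^{-1/2}$. By \eqref{schur}, the second has norm $\lesssim T^{-1}w^{-1}\kappa^{-1/2}$. As $w\ge T^{-1/2}$, both are $\lap(T\kappa)^{-1/2}$.
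\end{proof}

\begin{prop}\label{p1}
For $g,h$ supported in $\BB$,
$$\|F[b_*](g,h)\|_{L^\infty(\BB)}\lap T^{\gamma(1)}\|g\|_{q_n}\|h\|_{2n}.$$
\end{prop}

\begin{proof}
The symbol $b_0$ is covered by Proposition \ref{delta}. For a piece $b$, by \eqref{loc}, $F[b](g,h)(y)$ only involves $g$ on $B(y,C\mu_2)$ and $h$ on $B(y,C\mu_1)$, up to a negligible error. One of these balls has radius $C\mu$. By H\"older's inequality, the $L^2$ norm on it is $O(\mu^{1/2})$ times the $L^{q_n}$ norm, and $q_n\le 2n$. Proposition \ref{delta} now gives the constant
$$T^{\frac{n-1}2}(\mu/\kappa)^{1/2}\le T^{\frac n2-\frac13}.\qedhere$$
\end{proof}

\subsection{The point $p=p_n$}
Note that $p_n'=2n$ and $2n\gamma(p_n)=(n-1)^2+\frac{n-2}3$.

\begin{prop}\label{pn}
For $g,h$ supported in $\BB$,
$$\|F[b_*](g,h)\|_{L^{2n}(\BB)}\lap T^{\gamma(p_n)}\|g\|_{q_n}\|h\|_{2n}.$$
\end{prop}

\begin{proof}
Normalize $\|g\|_{q_n}=1$. It suffices to prove, for each piece $F=F[b]$ or $F[b_0]$ and for $|h|\le1$, that
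\begin{equation}\label{restr}
\|F(g,h)\|_{L^{2n}(\BB)}^{2n}\lap T^{(n-1)^2+\frac{n-2}3}\|h\|_2^2 .
\end{equation}
Indeed, split a general $h$ with $\|h\|_{2n}=1$ into dyadic level sets. The $O(\log T)$ levels between $T^{-N}$ and $T^N$ are controlled by \eqref{restr}. The rest of $h$ has $L^1$ norm $O(T^{-N})$, and is handled by the trivial bound on the kernel.

Writing $b_0$ as a Fourier integral and using \eqref{prod}, we get $\|F[b_0](g,h)\|_2\lesssim\|g\|_2\|h\|_\infty$. Together with Proposition \ref{delta}, this gives \eqref{restr} for $b_0$. From now on $F=F[b]$, and we set $\tau=\kappa/\mu\lesssim1$.

\step{Step 1: cells attached to a cube.}
Tile $\BB$ by cubes $Q$ of side $\kappa$, and use the cells with $\lambda=\mu_1$. Given a cell $\cc$, we denote by $Z_\parallel$ and $Z_\perp$ the components of a vector $Z$ along $\eta_\cc$ and orthogonal to it.

Since $\kappa\mu_1\ge T^{2\epsilon-1}$, we may insert $\psi(\Phi/\kappa\mu_1)$ in the kernel of $B[b](\cdot,P_\theta\,\cdot)$. The amplitude is then smooth at the scale $\kappa\mu_1$ in $\eta_\parallel$, and at the scale $\kappa$ in $\eta_\perp$ and $\xi$.

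Integration by parts shows that, for $y\in Q$, the quantity $B[b](\delta_y,g_\cc)(x)$ is negligible unless $x=y_Q+t\xi+O(\kappa)$ for a pair $(t,\xi)$ with the following properties. We have $t\in[1,4]$, the point $(\xi,\eta_\cc)$ is $O(\kappa)$-close to $\operatorname{supp}b$, and
\begin{equation}\label{att}
\begin{gathered}
|\Phi(\xi,\eta_\cc)|\lesssim\kappa\mu_1,\qquad z_\cc-y_Q=t(\xi-\eta_\cc)+E,\\
|E_\parallel|\lesssim\kappa/\mu_1,\qquad|E_\perp|\lesssim\kappa .
\end{gathered}
\end{equation}
When such a pair exists, we say that $\cc$ is \emph{attached} to $Q$ through $(t,\xi)$. In \eqref{att}, $y_Q$ can be replaced by any $y\in Q$.

\step{Step 2: the cone of a cell.}
We claim that each cell has a polynomial $G_\cc$ of degree at most $2$ with the following property. If $\cc$ is attached to $Q$ through $(t,\xi)$ and $y\in Q$, then
\begin{equation}\label{cone}
|G_\cc(y)|\lesssim\kappa,\qquad\nabla G_\cc(y)=s\frac\xi{|\xi|}+O(\tau)\quad\text{for some real $s$ with }|s|\sim1 .
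\end{equation}
When $\tau\sim1$ the second statement is vacuous, and $\xi/|\xi|$ may be replaced by any unit vector.

Write $\eta=\eta_\cc$ and $V=\xi-\eta$, and evaluate $\Phi,\varphi$ at $(\xi,\eta)$. Set
$$a_1=1-|\eta|^2=|\xi|^2+2\Phi,\qquad a_2=2|\eta|^2-1=|V|^2-2\varphi-2\Phi,$$
$$\Psi(Z)=(Z\cdot\eta)^2-a_2|Z|^2=a_1Z_\parallel^2-a_2|Z_\perp|^2 .$$
The form $\Psi$ depends only on $\cc$. Since $V\cdot\eta=\varphi-|V|^2$, we find
\begin{equation}\label{ident}
\Psi(V)=\varphi^2+2\Phi|V|^2,\qquad\nabla\Psi(V)=-2(|V|^2-\varphi)\xi+2(\varphi+2\Phi)V .
\end{equation}

Assume first that $\kappa\le c_0\mu_1\mu_2^2$, with $c_0$ small. Then
$$a_1\sim\mu_1^2,\qquad a_2\sim\mu_2^2,\qquad|V_\parallel|\sim\mu_2^2,\qquad|V_\perp|=|\xi_\perp|\lesssim\mu .$$
Let $Z=z_\cc-y=tV+E$. By \eqref{att} and \eqref{ident},
$$\Psi(Z)=t^2\Psi(V)+2t(a_1V_\parallel E_\parallel-a_2V_\perp\cdot E_\perp)+\Psi(E)=O(\kappa\mu_1\mu_2^2),$$
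$$\nabla\Psi(Z)=-2t(|V|^2-\varphi)\xi+2a_1E_\parallel\frac\eta{|\eta|}+O(\kappa\mu_2).$$
If $\mu_2=1$, the middle term of the last line is $O(\kappa\mu_2)$. If $\mu_1=1$, it equals $O(\kappa)\xi+O(\kappa\mu_2)$, because $\eta=\xi-V$. As $\mu_1\mu_2=\mu$, the polynomial $G_\cc(y)=\Psi(z_\cc-y)/(\mu_1\mu_2^2)$ satisfies \eqref{cone}.

Now let $\kappa>c_0\mu_1\mu_2^2$. If $\mu_1=1$, take $G_\cc(y)=(z_\cc-y)\cdot\eta$. Then $|G_\cc(y)|\lesssim\mu^2+\kappa\lesssim\kappa$ and $\nabla G_\cc=-\xi+O(\mu)$, with $\mu\lesssim\tau$. Otherwise $\mu_2=1$ and $\tau\sim1$, and we take $G_\cc=0$. This proves the claim.

\step{Step 3: the estimate on one cube.}
For each cell $\cc$ attached to $Q$, choose one attachment and let $\omega(\cc,Q)=\xi/|\xi|$. By \eqref{cone}, any other attachment gives $\pm\omega(\cc,Q)+O(\tau)$. So for $y\in Q$, the function $B[b](\delta_y,g_\cc)$ is negligible outside
\begin{equation}\label{sector}
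y_Q+\{X:\ |X|\lesssim\mu_1,\ \operatorname{dist}(X,\R\,\omega(\cc,Q))\lesssim\mu_1\tau\}.
\end{equation}

Partition $\mathbb S^{n-1}$ into caps of diameter $O(\tau)$ and measure $\sim\tau^{n-1}$. The \emph{weight} of a cap is the sum of the $e_\cc$ over the attached cells whose direction $\omega(\cc,Q)$ lies in it. Caps of weight below $T^{-N}$, with $N$ large, give an acceptable error. Sort the other caps into $O(\log T)$ classes of comparable weight.

Keep the class that contributes most to $\|F(g,h)\|_{L^{2n}(Q)}$. Let $\Omega_Q$ be the union of its caps and $\mathcal C_Q$ the set of its cells, and put
$$g_Q=\sum_{\cc\in\mathcal C_Q}g_\cc,\qquad e_Q=\sum_{\cc\in\mathcal C_Q}e_\cc .$$
The sets \eqref{sector} with $\cc\in\mathcal C_Q$ cover a volume $O(\mu_1^n|\Omega_Q|)$. Proposition \ref{delta}, Lemma \ref{L2} and \eqref{orth} give, up to negligible errors,
$$\|F(g_Q,h)\|_{L^\infty(Q)}^2\lap T^{n-1}\kappa^{-1}e_Q\min\{\|h\|_2^2,\,\mu_1^n|\Omega_Q|\},$$
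$$\|F(g_Q,h)\|_{L^2(Q)}^2\lesssim\kappa\mu_2^{-2}e_Q .$$
Hence, up to an acceptable error,
\begin{equation}\label{sum}
\|F(g,h)\|_{L^{2n}(\BB)}^{2n}\lap T^{(n-1)^2}\kappa^{2-n}\mu_2^{-2}\sum_Qe_Q^n\min\{\|h\|_2^2,\,\mu_1^n|\Omega_Q|\}^{n-1}.
\end{equation}

\step{Step 4: counting intersections of $n$ cones.}
Group the cubes $Q$ into cubes $R$ of side $\sim\mu$, with centers $y_R$. Let $M_R$ be the sum of the $e_\cc$ over the cells attached to some $Q\subset R$. We claim that
\begin{equation}\label{count}
\sum_{Q\subset R}e_Q^n\,|\Omega_Q|\lesssim M_R^n .
\end{equation}
For $y\in Q$, define
$$I(y)=\sum_{\cc_1,\dots,\cc_n\in\mathcal C_Q}e_{\cc_1}\cdots e_{\cc_n}\ \mathbb E\,\big|\det\big(\nabla G_{\cc_1}(y)+v_1,\dots,\nabla G_{\cc_n}(y)+v_n\big)\big|,$$
where the $v_i$ are independent and uniformly distributed in $B(0,C\tau)$, with $C$ large.

By \eqref{cone}, the ball $B(\nabla G_\cc(y),C\tau)$ contains a set of comparable volume made of points $s'\omega'$. Here $s'$ ranges over an interval on which $|s'|\sim1$, and $\omega'$ ranges over the cap containing $\omega(\cc,Q)$. The caps in $\Omega_Q$ have comparable weights. So by (c),
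$$I(y)\gtrsim\Big(\frac{e_Q}{|\Omega_Q|}\Big)^n\int_{\Omega_Q^n}|\det(\omega_1,\dots,\omega_n)|\,d\omega\gtrsim e_Q^n|\Omega_Q| .$$

For an upper bound, fix the $\cc_i$ and the $v_i$. The determinant is the Jacobian of the polynomial map
$$y\longmapsto\big(G_{\cc_i}(y)+v_i\cdot(y-y_R)\big)_{1\le i\le n}.$$
Since $\tau\mu=\kappa$, this map sends every $Q\subset R$ to which all the $\cc_i$ are attached into a ball $B(0,C\kappa)$. By B\'ezout's theorem, each point has at most $2^n$ preimages at which the Jacobian is nonzero. The area formula then gives $\int_RI\lesssim\kappa^nM_R^n$. As $|Q|=\kappa^n$, \eqref{count} follows.

\step{Step 5: conclusion for $n\ge3$.}
Since $n-2\ge1$ and $|\Omega_Q|\lesssim1$, the last factor in \eqref{sum} is $\lesssim\|h\|_2^2\,\mu_1^{n(n-2)}|\Omega_Q|$. By \eqref{count}, it remains to prove
\begin{equation}\label{last}
\kappa^{2-n}\mu_2^{-2}\mu_1^{n(n-2)}\sum_RM_R^n\lesssim T^{\frac{n-2}3}.
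\end{equation}
Recall that $\kappa\ge\mu T^{-1/3}$.

Let $(\mu_1,\mu_2)=(\mu,1)$. By \eqref{att}, the cubes to which $\cc$ is attached are $O(\mu)$-close to the line $z_\cc+\R\eta_\cc$. So each cell counts in $O(\mu^{-1})$ of the $M_R$, and $\sum_RM_R^n\lesssim\mu^{-1}$. The left side of \eqref{last} is $\lesssim T^{\frac{n-2}3}\mu^{(n-1)(n-2)-1}$, which suffices.

Let $(\mu_1,\mu_2)=(1,\mu)$. The cells counted in $M_R$ have $\Pi\subset CR$. Put $\mathcal Sg=(\sum_\theta|P_\theta g|^2)^{1/2}$. Then
$$M_R\le\|\mathcal Sg\|_{L^2(CR)}^2\lesssim\mu\|\mathcal Sg\|_{L^{q_n}(CR)}^2 .$$
By (d), $\|\mathcal Sg\|_{q_n}\lesssim1$. Since $2n\ge q_n$, we get $\sum_RM_R^n\lesssim\mu^n$. The left side of \eqref{last} is $\lesssim(\mu/\kappa)^{n-2}\le T^{\frac{n-2}3}$.

\step{Step 6: conclusion for $n=2$.}
Here $q_n=4$. By \eqref{sum}, it suffices to prove $\sum_Qe_Q^2\lap\mu_2^2$.

The cubes to which a cell $\cc=(\theta,\Pi)$ is attached are covered by two rectangles of size $C\kappa\times C\mu_2$, each containing $\Pi$. To see this, let $Z=z_\cc-y$, so that $|Z|\lesssim\mu_2$. In the first case of Step 2 we have $|Z_\parallel|\sim\mu_2^2$, and factoring $\Psi$ gives
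$$\big|\sqrt{a_1}\,|Z_\parallel|-\sqrt{a_2}\,|Z_\perp|\big|\lesssim\kappa .$$
As $a_1+a_2\sim1$, this places $Z$ within $O(\kappa)$ of two lines. In the other two cases, $|Z_\parallel|\lesssim\kappa$ or $|Z_\perp|\lesssim\kappa$. When $\mu_1<1$, all these lines make an angle $O(\mu_1)$ with $\eta_\cc$. So the rectangles can be taken to contain $\Pi$.

Let $W=\sum_QW_Q\mathbf 1_Q\ge0$, and let $\mathcal N$ be the maximal operator over rectangles of this size. Then
$$\sum_QW_Qe_Q\lesssim\frac{\mu_2}\kappa\sum_\cc e_\cc\inf_\Pi\mathcal NW\le\frac{\mu_2}\kappa\int(\mathcal Sg)^2\,\mathcal NW .$$
By (b), $\|\mathcal NW\|_2\lap\kappa(\sum W_Q^2)^{1/2}$. By duality, it only remains to check that $\|\mathcal Sg\|_4\lap\|g\|_4$.

Group the boxes $\theta$ according to squares $\Theta$ of side $\kappa$. Let $P_\Theta$ be a smooth multiplier adapted to $C\Theta$ and equal to $1$ on these boxes. Within a group, the $\theta$ are comparable to translates of one box. So (d) gives $(\mathcal Sg)^2\lesssim\sum_\Theta|P_\Theta g|^2*\varpi_\Theta$, where the weights $\varpi_\Theta$ are rotations of one another. For $W'\geq0$, (b) and (d) then yield
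$$\int(\mathcal Sg)^2W'\lesssim\Big\|\sum_\Theta|P_\Theta g|^2\Big\|_2\,\Big\|\sup_\Theta\varpi_\Theta*W'\Big\|_2\lap\|g\|_4^2\|W'\|_2 .$$
This completes the proof.
\end{proof}

\subsection{The points $(2,\infty)$ and $(2,4)$ in the plane}

\begin{prop}\label{two}
Let $n=2$. Then
$$\|B_T\|_{L^2\times L^\infty\to L^2}\lap T^{1/4},\qquad\|B_T\|_{L^2\times L^4\to L^{4/3}}\lap1 .$$
\end{prop}

\begin{proof}
\step{The point $(2,\infty)$.}
Let $\delta=1/T$. By Lemma \ref{red} and scaling, it suffices to show that the symbol $m_Tb_*$ has norm $O(\delta^{3/4})$ from $L^2\times L^2$ to $L^2$.

Let $\mathcal A_k=\{k\delta\le|\xi|^2<(k+1)\delta\}$. On $\mathcal A_k\times\mathcal A_l$ we have $|m_T|\lesssim(1+|k+l-T|)^{-N}$. By Plancherel and Cauchy--Schwarz in $k,l$, we only need
$$\|f_1*f_2\|_2\lesssim\delta^{3/4}\|f_1\|_2\|f_2\|_2$$
for $f_1,f_2$ supported in $\mathcal A_k,\mathcal A_l$, with $|k+l-T|\le T/10$.

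Suppose both radii are at least $\frac14$. The Stein--Tomas theorem \cite[Ch.~IX]{St} gives $\|\widehat{f_i}\|_6\lesssim\delta^{1/2}\|f_i\|_2$. Hence $\|\widehat{f_i}\|_4\lesssim\delta^{3/8}\|f_i\|_2$, and we are done.

Otherwise $|\zeta|\ge\frac12$ on the support of $f_1*f_2$. On $\mathcal A_k\cap(\zeta-\mathcal A_l)$, both $\xi\cdot\zeta$ and $|\xi|^2$ vary by $O(\delta)$. So this set has area $O(\delta^{3/2})$, and Cauchy--Schwarz applies.

\step{The point $(2,4)$.}
By \cite[Corollary 1.3]{JLV}, $S^\alpha$ maps $L^2\times L^4$ to $L^{4/3}$ for all $\alpha>0$. Write $m_T=M(|\xi|^2+|\eta|^2)$. In terms of the Weyl derivative of $M$,
$$M(\rho)=c\int_0^\infty(R-\rho)_+^\alpha M^{(\alpha+1)}(R)\,dR,\qquad\int_0^\infty R^\alpha|M^{(\alpha+1)}(R)|\,dR\lesssim T^\alpha .$$
Minkowski's inequality with $\alpha=\epsilon$ gives the bound.
\end{proof}

\section{Interpolation and proof of the theorems}

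\begin{proof}[Proof of Theorem \ref{main}]
Let $f,g$ be supported in $\BB$. By duality, Propositions \ref{p1} and \ref{pn} give
$$\|B_T(f,g)\|_{L^{p_n}(\BB)}\lap T^{\gamma(p)}\|f\|_p\|g\|_{q_n}$$
for $p=1$ and $p=p_n$. Since $\gamma$ is affine in $1/p$, the Riesz--Thorin theorem gives the same bound for $1\le p\le p_n$.

We have $r\le p\le p_n$ and $q\ge q_n$. So H\"older's inequality on $\BB$ yields the hypothesis of Lemma \ref{red}, and $S^\alpha$ is bounded for $\alpha>\gamma(p)$. The converse is Proposition \ref{lower}(i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{plane}]
In the coordinates $(\frac1p,\frac1q)$, the region is the triangle with vertices $(\frac12,0)$, $(\frac12,\frac14)$ and $(\frac34,0)$. At each vertex $\|B_T\|\lap T^{\frac14-\frac1q}$, by Proposition \ref{two} and the previous proof. Bilinear interpolation and Lemma \ref{red} give the upper bound. The lower bound is Proposition \ref{lower}(ii). The formula for $q=\infty$ follows by combining this with Theorem \ref{main}.
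\end{proof}

\begin{rem}\label{left}
For $n=2$, $p<2$ and $r\ge1$, the theorems leave open only the exponents with $\frac43<p<2$ and $\frac1p+\frac1q>\frac34$. There, interpolation with the bound $\|B_T\|_{L^2\times L^2\to L^1}\lesssim1$, which follows from \eqref{prod}, and Proposition \ref{lower} give
$$\max\Big\{0,\ \frac14-\frac1q,\ \frac5{3p}-1\Big\}\le\alpha_2(p,q)\le\frac1p-\frac12 .$$
We do not know the exact value.
\end{rem}

\end{document}
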